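\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[The autoresonance threshold is sharp]
{Sharpness of the autoresonance threshold\\ via asymptotic series and a Melnikov-like method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper concerns a nonlinear oscillator which is initially at rest and is driven by a force whose frequency sweeps through resonance. Experiments and simulations indicate that the oscillator locks to the drive exactly when the sweep rate is below one critical value. We prove this for the standard model $i\psi_\tau+(|\psi|^2-\tau)\psi=\mu$. There is a unique $\mu_c>0$ such that the solution vanishing at $\tau=-\infty$ is captured into autoresonance if $\mu>\mu_c$, stays bounded if $\mu<\mu_c$, and grows in antiphase with the drive if $\mu=\mu_c$. We treat the loss of capture as a rate-induced tipping and show that a Melnikov-like function has the same sign at every possible tipping point. The proof is not computer-assisted.
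\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A weak periodic force can drive a nonlinear oscillator to a large amplitude if its frequency is varied slowly. The oscillator then adjusts its own frequency to that of the force. This is called autoresonance, or capture into resonance. It has been used to excite plasma modes~\cite{FGF}, antiproton clouds~\cite{ALPHA} and superconducting circuits~\cite{Murch}, and it describes the trapping of small bodies by a migrating planet~\cite{F01,Q}. Its best known feature is a threshold: an oscillator which starts at rest is captured only if the sweep is slow enough.\par\smallskip

The standard model near resonance is
\begin{equation}\label{eq:psi}
i\frac{\dd\psi}{\dd\tau}+(|\psi|^2-\tau)\psi=\mu,\qquad \psi(\tau)\to0\ \text{ as }\tau\to-\infty,
\end{equation}
where $\psi$ is the complex amplitude and $\mu>0$; see~\cite{F09,K}. In celestial mechanics this is the second fundamental model of resonance~\cite{HL} with a drifting parameter. The substitution $t=\mu^{2/3}\tau$, $\zeta=\mu^{-1/3}\overline\psi$ gives
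\begin{equation}\label{eq:main}
\zeta'=i\big(1-(|\zeta|^2-rt)\zeta\big),\qquad r=\mu^{-4/3},
\end{equation}
so the only parameter is the rate $r$ of the sweep. Numerical integration shows a single transition, at $\mu\approx0.411$, that is, at $r\approx3.27$~\cite{F09}. The \emph{threshold problem} is to prove that there is exactly one transition.\par\smallskip

The threshold law goes back to Friedland and his coauthors, who explained it by comparing the phase with a pendulum in a tilted potential~\cite{FF,FGF}. The adiabatic theory of capture~\cite{HL,N} applies as $r\to0$, and perturbation of the linear equation applies as $r\to\infty$. The bounded and the growing solutions have been described as $\tau\to+\infty$, and the stability of the growing ones has been studied; see Kalyakin's survey~\cite{K} and~\cite{KS}. These results do not tell to which class the solution of~\eqref{eq:psi} belongs when $\mu$ is of order one. In particular they leave room for several alternating windows of capture and escape. To our knowledge, the uniqueness of the threshold has so far rested on numerical evidence.\par\smallskip

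Our approach is taken from the work of Kuehn and Longo~\cite{KL} on rate-induced tipping~\cite{APW} in scalar equations. They identify tipping with the collision of a solution selected in the past and an unstable solution selected in the future. They control the tails of these solutions by asymptotic series, and they detect the collision by a change of order at a finite time, in the manner of Melnikov. Equation~\eqref{eq:main} is planar and Hamiltonian, so it has neither an order nor an attractor, and perturbations oscillate ever faster as $t\to-\infty$. We recover an order by using $|\zeta|^2/2$ as the independent variable. We replace attraction by monotone energies of Sonin--P\'olya type~\cite[\S7.31]{Sz}, whose values and signs near $t=-\infty$ are read off the asymptotic series. The results are the following.

\begin{itemize}[leftmargin=*,itemsep=2pt]
\item For every $r>0$, the solution starting at rest is captured, or stays bounded, or is critical, which means that it grows in antiphase with the drive. Each of the first two alternatives is equivalent to a condition which is verified at a finite time.
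\item At every critical rate, the gap between the critical solution and the solutions with nearby rates opens in the same direction.
\item Consequently there is exactly one critical rate $r_c$. Capture occurs for all $r<r_c$, and the amplitude is bounded for all $r>r_c$. This is Theorem~\ref{thm:main}, which solves the threshold problem.
\end{itemize}

Section~\ref{sec:back} fixes the notation and constructs the solution starting at rest. Section~\ref{sec:prelim} gives the criteria for capture and escape and proves the trichotomy. Section~\ref{sec:mel} studies critical solutions, determines the sign of the Melnikov-like function and proves the main theorem.

\section{Background: the pullback solution and its asymptotic series}\label{sec:back}

This section collects the notation and two elementary tools. It is convenient to vary the strength of the nonlinearity, so we consider
\begin{equation}\label{eq:beta}
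\zeta'=i(1-\delta\zeta),\qquad \delta=\beta|\zeta|^2-rt,\qquad r>0,\ \beta\ge0.
\end{equation}
All solutions are global, because $|\zeta|$ has Lipschitz constant at most one. For $\beta>0$, multiplying both $\zeta$ and $t$ by $\beta^{1/3}$ turns~\eqref{eq:beta} into~\eqref{eq:main} with the rate $r\beta^{-2/3}$. Thus increasing $\beta$ amounts to decreasing the rate.

\begin{lem}\label{lem:series}
Equation~\eqref{eq:beta} has exactly one solution which tends to $0$ as $t\to-\infty$. It is of class $C^1$ in $\beta$. As $s=-t\to\infty$, uniformly for bounded $\beta$,
\begin{equation}\label{eq:series}
\zeta=\frac1{rs}+\frac{i}{r^2s^3}-\frac{\beta}{r^4s^4}-\frac{3}{r^3s^5}+O(s^{-6}),\qquad \partial_\beta\zeta=O(s^{-4}).
\end{equation}
\end{lem}

\begin{proof}
Written as $\zeta=(1+i\zeta')/\delta$, the equation determines recursively a formal series in $1/s$. Its coefficients are polynomials in $\beta$, and it begins as in~\eqref{eq:series}. Let $\hat\zeta$ be a truncation whose defect $h=\hat\zeta'-i-irt\hat\zeta+i\beta|\hat\zeta|^2\hat\zeta$ is $O(s^{-7})$, together with $\partial_\beta h$. For $w=\zeta-\hat\zeta$ consider
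\[
w(t)=-\int_{-\infty}^te^{ir(t^2-u^2)/2}\Big(h+i\beta\big(|\hat\zeta+w|^2(\hat\zeta+w)-|\hat\zeta|^2\hat\zeta\big)\Big)\,\dd u .
\]
The nonlinear term has Lipschitz constant $O(u^{-2})$. Hence, for $s_0$ large, the right-hand side is a uniform contraction of a ball for the norm $\sup_{s\ge s_0}s^6|w|$. This gives existence, $C^1$ dependence and~\eqref{eq:series}.

For any solution, $\xi=\zeta-1/\delta$ satisfies
\begin{equation}\label{eq:xi}
\xi'=-i\delta\xi-(1/\delta)'
\end{equation}
where $\delta\neq0$. If $\zeta\to0$ at $-\infty$, then $(1/\delta)'=O(s^{-2})$, and so $\zeta=O(1/s)$. The difference $w$ of two such solutions obeys $|w|'\le Cs^{-2}|w|$ and tends to zero, so it vanishes.
\end{proof}

From now on $\zeta$ denotes this \emph{pullback solution}, and $\beta=1$ unless we say otherwise. By scaling, $\zeta$ depends continuously on $r$. We write $\zeta=X+iY=\rho e^{i\theta}$, where $\theta$ is continuous and $\theta(-\infty)=0$, and we put
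\[
N=1-\delta X,\qquad b=r-2Y,\qquad J=X-\tfrac14\delta^2,\qquad K=J+\tfrac r2\theta .
\]
Direct differentiation gives
\begin{equation}\label{eq:id}
\begin{gathered}
X'=\delta Y,\qquad Y'=N,\qquad \delta'=-b,\qquad N'=bX-\delta^2Y,\qquad (b^2)'=4N\delta',\\
\big(\tfrac12\rho^2\big)'=Y,\qquad \theta'=\frac X{\rho^2}-\delta,\qquad J'=\frac r2\,\delta,\qquad K'=\frac{rX}{2\rho^2}.
\end{gathered}
\end{equation}
By~\eqref{eq:series}, as $t\to-\infty$,
\begin{equation}\label{eq:asy}
\delta\sim rs,\qquad b\to r,\qquad X\sim\delta^{-1},\qquad Y\sim r\delta^{-3},\qquad N\sim3r^2\delta^{-4}.
\end{equation}

\begin{defn}\label{def:types}
We say that the pullback solution
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item is \emph{captured} if it never vanishes, $\sup|\theta|<\pi$, and $\rho^2=rt+O(t^{1/4})$ as $t\to\infty$;
\item \emph{escapes} if $\rho$ is bounded;
\item is \emph{critical} if $Y>0$ on $\R$, and $\theta\to\pi$ and $\rho^2=rt+O(t^{1/4})$ as $t\to\infty$.
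\end{itemize}
\end{defn}

These alternatives exclude one another. The second tool is Sonin's identity. Where $\delta>0$, let a dot denote $\delta^{-1}\,\dd/\dd t$. If $\ddot v+\omega^2(v-e)=0$ for functions $\omega>0$ and $e$, then
\begin{equation}\label{eq:sonin}
\cE=\omega^{-2}\dot v^2+v^2-2ev\qquad\text{satisfies}\qquad \dot\cE=(\omega^{-2})^{\textstyle\cdot}\,\dot v^2-2\dot e\,v .
\end{equation}
If $e>0$, then $\cE<0$ implies $0<v<2e$. We shall use
\[
\omega^2=1+2\delta^{-3},\qquad g=\frac1{\delta^3+2},\qquad P=\dot Y=\frac N\delta=\frac1\delta-X .
\]
From $\dot X=Y$ and $\dot\delta=-b/\delta$ we get $\dot P=b\delta^{-3}-Y$, and hence
\begin{equation}\label{eq:osc}
\ddot Y+\omega^2(Y-rg)=0,\qquad \ddot P+\omega^2\big(P-3b^2g\delta^{-2}\big)=0 .
\end{equation}
Both $\omega$ and $g$ increase as long as $\delta$ and $b$ are positive.

\section{Preliminary results on capture and escape}\label{sec:prelim}

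In this section we classify the behaviour of the pullback solution. Lemmas~\ref{lem:capture} and~\ref{lem:escape} give finite-time criteria. Proposition~\ref{prop:first} follows a solution which is not captured up to the exact resonance $\delta=0$, and Theorem~\ref{thm:tri} follows it from there on.

\begin{lem}\label{lem:capture}
Let $Y>0$ on $(-\infty,t_0]$. The solution is captured if one of the following conditions holds at $t_0$:
\begin{itemize}[leftmargin=26pt,itemsep=2pt]
\item[\rm(C1)] $X>0$ and $K>r\pi/4$;
\item[\rm(C2)] $X<0$, $\theta'<0$ and $r>4/3$.
\end{itemize}
Condition {\rm(C1)} holds in particular if $X>0$, $\delta=0$ and $Y\ge r/2$.
\end{lem}

\begin{proof}
Assume (C1). While $X>0$, we have $|\theta|<\pi/2$ and $K$ increases, so
\[
X-\tfrac14\delta^2>K(t_0)-r\pi/4>0 .
\]
Hence $X>0$ and $\delta^2<4\rho$ for all $t\ge t_0$, which gives capture. If $X>0$, $\delta=0$ and $Y\ge r/2$, then $K-r\pi/4\ge X-Y\arctan(X/Y)>0$.\par\smallskip

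Assume (C2). The maximum $\Theta$ of $\theta$ on $(-\infty,t_0]$ is attained at some $t_m<t_0$, and $\pi/2<\theta(t_0)<\Theta<\pi$. Put $c=\cos\Theta<0$ and $k=c/\rho(t_m)^3$. At $t_m$ we have $\theta'=0$ and $0\ge\theta''=r-(2+k)Y$. Thus $k>-2$ and
\[
|k|=\frac{|c|\sin^3\Theta}{Y^3}\le\frac{3\sqrt3}{16}\,\frac{(2-|k|)^3}{r^3}.
\]
If $|k|\ge1/2$, this gives $r^3\le81\sqrt3/64<(4/3)^3$. Hence $|k|<1/2$.

The equality $\theta'(t_m)=0$ says that $\rho^2-c/\rho=rt$ at $t_m$. For $t\ge t_m$, let $R(t)$ be the increasing solution of $R^2-c/R=rt$ with $R(t_m)=\rho(t_m)$. Then $k=c/R^3$ increases within $(-1/2,0)$, and $m=RR'=r/(2+k)$ is positive and decreasing. Define
\[
H(\rho,\theta,t)=\tfrac14\rho^4-\tfrac r2t\rho^2-\rho\cos\theta,\qquad \Phi=H(\rho,\theta,t)-H(R,\Theta,t)+m(\Theta-\theta),
\]
and
\[
G=\frac{(\rho^2-R^2)^2}4+\frac{c(\rho-R)^2}{2R},\qquad Q=\frac{(\rho-R)^2(\rho+2R)}{2\rho R^3}.
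\]
Expanding these expressions gives
\begin{gather}
\Phi=G-\rho(\cos\theta-c)+m(\Theta-\theta),\notag\\
\theta'=-\tfrac12(2+k)(\rho^2-R^2)+cQ+(\cos\theta-c)/\rho,\notag\\
G\ge G+c\rho^2Q=\tfrac14(1+2k)(\rho^2-R^2)^2\ge0 .\label{eq:G}
\end{gather}
The time derivatives of $H(\rho,\theta,t)$ and $H(R,\Theta,t)$ are $-r\rho^2/2$ and $-rR^2/2$. Therefore, while $\theta\le\Theta$ and $\rho>0$,
\[
\Phi'=-\frac m{\rho^2}\big(G+c\rho^2Q+m(\Theta-\theta)-\Phi\big)+m'(\Theta-\theta)\le\frac m{\rho^2}\big(\Phi-m(\Theta-\theta)\big).
\]
Since $\Phi(t_m)=0$, we get $\Phi(t_0)<0$, and $\Phi$ stays negative while $\theta\le\Theta$ and $\rho>0$. During this time $0\le G\le\rho(\cos\theta-c)\le2\rho$. So $\theta\ge-\Theta$, and $\rho$ cannot reach zero, by~\eqref{eq:G}. Nor can $\theta$ return to $\Theta$, where $\Phi=G\ge0$. Hence $|\theta|\le\Theta$ for all times, and~\eqref{eq:G} gives $(\rho^2-R^2)^2=O(\rho)$. As $R^2=rt+o(1)$, the solution is captured.
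\end{proof}

\begin{lem}\label{lem:escape}
Assume that
\begin{itemize}[leftmargin=26pt]
\item[\rm(E)] $Y$ has a first zero $t_0$, and $X(t_0)<0$.
\end{itemize}
Then $Y'(t_0)<0$ and $\rho(t)<\rho(t_0)$ for all $t\ne t_0$. In particular, the solution escapes.
\end{lem}

\begin{proof}
We have $Y''(t_0)=rX(t_0)<0$. So $Y'(t_0)=0$ would make $Y$ negative just before $t_0$, and hence $Y'(t_0)<0$. Thus $\rho$ increases up to $t_0$ and then starts to decrease. Put $\rho_0=\rho(t_0)$ and
\[
V=X-\tfrac14(\rho^2-\rho_0^2)(\rho^2+\rho_0^2-2rt),\qquad\text{so that}\qquad V'=\tfrac r2(\rho^2-\rho_0^2).
\]
At a first return of $\rho$ to $\rho_0$ we would have $X=V<V(t_0)=-\rho_0$, which is impossible.
\end{proof}

Next we estimate the solution while $\delta$ is positive and decreasing. Let $t_1\le\infty$ be the first zero of $\delta b$.

\begin{lem}\label{lem:discs}
On $(-\infty,t_1)$, and also at $t_1$ if $t_1<\infty$ and $\delta(t_1)>0$, we have $X>0$, $Y>0$ and
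\begin{equation}\label{eq:discs}
N^2+\delta^2Y^2\le1,\qquad \delta N^2+(\delta^3+2)Y^2<2rY .
\end{equation}
If $t_1<\infty$ and $\delta(t_1)>0$, then $\delta(t_1)^3<2$ and $J(t_1)>0$.
\end{lem}

\begin{proof}
By~\eqref{eq:xi}, $|\xi|'\le(1/\delta)'$. So $|\xi|\le1/\delta$, which is the first inequality. Now apply~\eqref{eq:sonin} to $v=Y$ and $e=rg$. By~\eqref{eq:asy}, $\cE\to0$ at $-\infty$ and $Y>0$ near $-\infty$. The energy $\cE$ decreases strictly while $Y>0$, and $\cE<0$ implies $Y>0$. Hence $\cE<0$ throughout, which is the second inequality. Finally, $X>0$ because $X'=\delta Y>0$.

If $\delta(t_1)>0$, then $Y=r/2$ at $t_1$. There $\delta N^2<r^2(2-\delta^3)/4$, so $\delta^3<2$. If $\delta\le r^2/2$, the first inequality in~\eqref{eq:discs} gives $X\ge\delta\rho^2/2>\delta r^2/8\ge\delta^2/4$. If $\delta>r^2/2$, then $N^2<1-\delta^3/2\le(1-\delta^3/4)^2$, and again $X>\delta^2/4$.
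\end{proof}

\begin{prop}\label{prop:first}
Assume that neither of the criteria of {\rm Lemma~\ref{lem:capture}} is ever met. Then $\delta$ has a first zero $t_f$, and the following statements hold with $X_f=X(t_f)$ and $b_f=b(t_f)$.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] $X>0$ and $Y>0$ on $(-\infty,t_f]$, and $b_f>0$.
\item[\rm(ii)] $\delta^3\le16$ on $[t_1,t_f]$.
\item[\rm(iii)] On the maximal interval $(t_2,t_f]$ on which $b>0$,
\begin{equation}\label{eq:back}
b^2\ge b_f^2+4\delta-2X_f\delta^2 .
\end{equation}
\item[\rm(iv)] $r^3>8/\pi$, and in particular $r>4/3$.
\end{itemize}
\end{prop}

\begin{proof}
Let $t_*\le\infty$ be the first zero of $\delta Y$. Before $t_*$, the functions $X$ and $J$ increase and $X>0$. Since (C1) fails, $K\le r\pi/4$ there.

Suppose that $t_1<t_*$. On $[t_1,t_*)$ we have $J>0$ by Lemma~\ref{lem:discs}, so $N<1-\delta^3/4$. If $\delta$ increases from a value $\delta_a$ at which $b=0$, then~\eqref{eq:id} gives
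\[
0\le b^2<4\int_{\delta_a}^{\delta}\Big(1-\frac{u^3}4\Big)\dd u=4(\delta-\delta_a)-\frac{\delta^4-\delta_a^4}{4},
\]
and so $\delta^3<16$. As $\delta(t_1)^3<2$, it follows that $\delta\le\delta_M:=16^{1/3}$ on $[t_1,t_*)$.

If $t_*=\infty$, then $\delta$ is bounded on $\R^+$, whether $t_1$ is finite or not. Then $K'=rX/(2\delta+2rt)$ is not integrable at $+\infty$, which contradicts $K\le r\pi/4$. So $t_*$ is finite.

Suppose that $Y(t_*)=0$. Then $Y'(t_*)\le0$, so $\delta(t_*)>0$, and $t_1<t_*$ by Lemma~\ref{lem:discs}. Denote values at $t_1$ by the index $1$, and put $\sigma(t)=\int_t^{t_*}\delta$. Since $J(t_*)=K(t_*)\le r\pi/4$,
\[
0<\sigma_1=\tfrac2r\big(J(t_*)-J_1\big)\le\tfrac\pi2-\tfrac2rJ_1<\tfrac\pi2 .
\]
Variation of constants gives $\zeta(t_*)=e^{-i\sigma_1}\zeta_1+i\int_{t_1}^{t_*}e^{-i\sigma}\dd t$. Taking imaginary parts and using $\delta\le\delta_M$, we find
\[
0\ge\tfrac r2\cos\sigma_1-X_1\sin\sigma_1+\delta_M^{-1}\sin\sigma_1 .
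\]
Hence
\[
X_1\ge\delta_M^{-1}+\tfrac r2\cot\sigma_1\ge\delta_M^{-1}+\tfrac r2\tan\big(\tfrac2rJ_1\big)\ge\delta_M^{-1}+J_1 .
\]
This says that $\delta_1^2\ge4/\delta_M$, that is, $\delta_1^3\ge2$, which contradicts Lemma~\ref{lem:discs}.

Therefore $t_*=t_f$ is the first zero of $\delta$, and $Y(t_f)>0$. The last assertion of Lemma~\ref{lem:capture} shows that $b_f>0$. This proves (i) and (ii).

On $(t_2,t_f]$ we can use $\delta$ as the variable. Then $\dd(b^2)/\dd\delta=4N\ge4(1-X_f\delta)$, which gives (iii). The right-hand side of~\eqref{eq:back} is positive for $\delta\le2/X_f$, so $\delta$ takes the value $1/X_f$ on $(t_2,t_f]$. There $r^2>b^2>2/X_f$. Since $X_f\le K(t_f)\le r\pi/4$, we obtain (iv).
\end{proof}

\begin{thm}\label{thm:tri}
For every $r>0$, exactly one of the following holds.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(a)] A criterion of {\rm Lemma~\ref{lem:capture}} is met, and the solution is captured.
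\item[\rm(b)] Condition {\rm(E)} holds, and the solution escapes.
\item[\rm(c)] The solution is critical. In this case $\delta<0$ on $(t_f,\infty)$ and $X\to-\infty$.
\end{itemize}
The sets of rates in {\rm(a)} and in {\rm(b)} are open. The first contains all small $r$, and the second contains all large $r$.
\end{thm}

\begin{proof}
Assume that (a) fails, so that Proposition~\ref{prop:first} applies. Just after $t_f$ we have $\delta<0$. Suppose that $\delta$ has a next zero $t_a$ and that $Y>0$ before $t_a$. Then $\delta'(t_a)\ge0$, that is, $Y(t_a)\ge r/2$. If $X(t_a)>0$, then (C1) holds. If $X(t_a)<0$, then $\theta'(t_a)<0$ and (C2) holds. If $X(t_a)=0$, then $K(t_a)=r\pi/4$ and $\delta''(t_a)=2$. So $\delta$ and $X$ are positive just after $t_a$, and (C1) holds there. All three cases are excluded.

Hence $\delta<0$ after $t_f$ for as long as $Y>0$. If $Y$ has a first zero, then $\delta\le0$ and $1-\delta X\le0$ there. So $X<0$, and (b) holds.

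Otherwise $Y>0$ on $\R$ and $\delta<0$ on $(t_f,\infty)$. Then $\rho$ increases, and $X$ decreases after $t_f$. If $\rho$ were bounded, then $\delta\to-\infty$ and $\theta'\to\infty$, which contradicts $\theta<\pi$. So $\rho\to\infty$. On the other hand, $Y$ does not tend to $\infty$, because $\delta'=2Y-r$ and $\delta<0$. It follows that $X\to-\infty$ and $\limsup\theta=\pi$. Since (C2) fails, $\theta'\ge0$ when $X<0$, and thus $\theta\to\pi$.

Now use $I=\rho^2/2$ as the variable, so that $\dd X/\dd I=\delta$ and $\dd\delta/\dd I<2$. If $X(I)<0$ and $\delta(I)=-L$, then $-\sqrt{2I+L}\le X(I+L/2)\le-L^2/4$. Hence $L=O(I^{1/4})$, and the solution is critical.

By~\eqref{eq:series}, $Y>0$ near $-\infty$ locally uniformly in the parameters. Conditions (C1) and (C2) are strict inequalities, and the zero in (E) is simple. This gives openness. By Proposition~\ref{prop:first}(iv), (a) holds for $r^3\le8/\pi$.

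For large rates, consider~\eqref{eq:beta} with $r=1$ and $\beta=0$. For $t\le0$,
\[
Y(t)=\int_0^\infty\frac{\cos\varphi}{\sqrt{t^2+2\varphi}}\,\dd\varphi>0,
\]
because $(t^2+2\varphi)^{-1/2}$ is strictly convex and decreases to zero. For $t\ge0$ we have $Y'=1+tX$ and $\theta'=t+X/\rho^2$. As above, $Y$ cannot stay positive, and $X<0$ at its first zero. This zero is simple, since $Y''=X<0$ there. So (E) persists for small $\beta>0$, that is, for all large rates.
\end{proof}

\section{A Melnikov-like function and the uniqueness of the critical rate}\label{sec:mel}

It remains to show that all critical rates are crossed in the same direction. Along a critical solution, $I=\rho^2/2$ increases from $0$ to $\infty$. With $I$ as the variable, \eqref{eq:beta} becomes the scalar equation
\begin{equation}\label{eq:scalar}
X_{II}=2\beta-\frac r{Y},\qquad Y=\sqrt{2I-X^2},\qquad X_I=\delta .
\end{equation}
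Its linearization is an oscillator with squared frequency $q=rX/Y^3$. The main work is to prove that $q$ decreases until it reaches zero. By~\eqref{eq:id},
\begin{equation}\label{eq:T}
q'=-\frac{rT}{Y^4},\qquad\text{where}\quad T=3XN-\delta Y^2 .
\end{equation}

We first record some consequences of~\eqref{eq:discs}, valid on $(-\infty,t_1)$ when $r>4/3$. We have $\delta Y\le1$ and $N\le r/\delta^2$. In particular $X\ge1/\delta-r/\delta^3$. We evaluate this at $\delta=\sqrt{3r}>2$, a value which is taken before $t_1$, and use that $X$ increases. Altogether, on $(-\infty,t_1)$,
\begin{equation}\label{eq:basic}
b\ge r-\frac2\delta,\qquad N\le\frac r{\delta^2},\qquad\text{and}\qquad X\ge X_*:=\frac2{3\sqrt{3r}}\quad\text{if }\delta\le\sqrt{3r}.
\end{equation}

\begin{lem}\label{lem:fast}
For a critical solution,
\begin{equation}\label{eq:fast}
rb_f>\tfrac32(X_f+1.19)^2,
\end{equation}
and $b>0$ on $(-\infty,t_f]$. In particular $t_1=t_f$ and $t_2=-\infty$.
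\end{lem}

\begin{proof}
For $t\ge t_f$, use the variable $\sigma=\int_{t_f}^t|\delta|$. Then $J=X_f-r\sigma/2$. As $J\le X\to-\infty$, the variable $\sigma$ ranges over $[0,\infty)$. The function $u=\delta^2/2$ satisfies $u_\sigma=b$ and
\[
u_{\sigma\sigma}=-\frac2{|\delta|}-2X=r\sigma-2X_f-\Big(\frac2{|\delta|}+\frac{\delta^2}2\Big)\le r\sigma-2(X_f+1.19),
\]
because the bracket is at least $\frac32\,2^{2/3}>2.38$. Thus, for all $\sigma>0$,
\[
0<u/\sigma\le b_f-(X_f+1.19)\sigma+r\sigma^2/6 .
\]
The choice $\sigma=3(X_f+1.19)/r$ gives~\eqref{eq:fast}.

Suppose now that $b$ vanishes before $t_f$, so that $t_1\le t_2<t_f$. At $t_2$ we have $b=0$ and $\delta\le16^{1/3}$. Therefore~\eqref{eq:back} gives
\[
X_f\ge\frac{b_f^2}{2\delta^2}+\frac2\delta\ge\frac{b_f^2}{12.7}+0.79 .
\]
By~\eqref{eq:fast},
\[
r>\min_{x>0}\frac{3}{2x}\Big(1.98+\frac{x^2}{12.7}\Big)^2=\frac83\cdot\frac{1.98^2}{\sqrt{12.7\cdot0.66}}>3.6 .
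\]
On the other hand, consider the time before $t_1$ at which $\delta=2$. Since $b(t_1)=0$, we have at that time
\[
b^2=4\int_{\delta(t_1)}^2N\,\dd\delta\le4\int_0^2(1-X_*\delta)\,\dd\delta=8(1-X_*).
\]
By~\eqref{eq:basic}, $r\le1+\sqrt{8(1-X_*)}$. Hence $r<4$, so $X_*>0.19$, and then $r<1+\sqrt{6.48}<3.6$. This is a contradiction.
\end{proof}

Thus, along a critical solution, $\delta$ decreases from $\infty$ to $0$ on $(-\infty,t_f]$. The estimates~\eqref{eq:discs}, \eqref{eq:back} and~\eqref{eq:basic} hold on all of $(-\infty,t_f)$, and we regard every quantity there as a function of $\delta$.

\begin{lem}\label{lem:b}
For a critical solution, $b^2\ge\frac34\delta^4$ if $0\le\delta\le\frac32$, and $b\ge2$ if $\delta\ge\frac32$.
\end{lem}

\begin{proof}
Insert $X_f<\sqrt{2rb_f/3}-1.19$ into~\eqref{eq:back} and minimize over $b_f>0$. This gives
\begin{equation}\label{eq:bb}
b^2\ge4\delta+2.38\,\delta^2-3(r/6)^{2/3}\delta^{8/3}.
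\end{equation}

Let $\delta\le3/2$. If $r\le9/2$, then $3(r/6)^{2/3}<2.48$. The function
\[
\delta^{-8/3}\big(4\delta+2.38\,\delta^2-2.48\,\delta^{8/3}-0.75\,\delta^4\big)
\]
is decreasing. At $\delta=3/2$ the bracket exceeds $11.35-7.32-3.80>0$, so the first claim follows. If $r\ge9/2$, then $b^2>10$ at $\delta=3/2$, by~\eqref{eq:basic}. Since $\dd(b^2)/\dd\delta=4N\le4$, we get $b^2>4>\frac34\delta^4$ for $\delta\le3/2$.

Let $3/2\le\delta\le8/5$. If $r\ge10/3$, then $b\ge2$ by~\eqref{eq:basic}. If $r\le10/3$, then~\eqref{eq:bb} gives $b^2\ge11.35-2.03\cdot3.51>4$.

To finish, it is enough to show that $N>0$ for $\delta\ge8/5$, since then $b$ increases with $\delta$ there. Apply~\eqref{eq:sonin} to $v=P$ and $e=3b^2g\delta^{-2}$. A computation gives
\begin{equation}\label{eq:edot}
\frac{\dot e}{e}=\frac b{\delta^2}\Big(5-6g-\frac{4\delta N}{b^2}\Big).
\end{equation}
By~\eqref{eq:asy}, $\cE\to0$ at $-\infty$, and $P>0$ and $\dot e>0$ near $-\infty$. So $\cE<0$ there. While $\cE<0$ we have $0<P<2e$, that is, $0<4\delta N/b^2<24g$. The bracket in~\eqref{eq:edot} then exceeds $5-30g$, which is positive for $\delta^3>4$. Hence $\cE$ stays negative, and $N>0$, as long as $\delta\ge8/5$.
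\end{proof}

\begin{prop}\label{prop:q}
Along a critical solution, $q$ is strictly decreasing as long as $X>0$.
\end{prop}

\begin{proof}
By~\eqref{eq:T}, we have to show that $T>0$. This is clear when $\delta\le0$ and $X>0$. We treat the ranges $\delta\ge3/2$ and $0<\delta\le3/2$ in turn.\par\smallskip

We first claim that, for $\delta\ge3/2$,
\begin{equation}\label{eq:S}
\frac{4\delta N}{b^2}+\frac{2\delta^2Y}{3bX}\le5-6g .
\end{equation}
In this range $b\ge2$ and $r\le b+2/\delta$. Consequently
\begin{equation}\label{eq:rb}
\frac{\sqrt r}{b^2}\le\frac{\sqrt{10/3}}4,\qquad \frac rb\le1+\frac1\delta,\qquad \frac{\delta\sqrt r}b\le\sqrt{\frac{\delta^2+\delta}2}\le\frac{\delta+1/2}{\sqrt2}.
\end{equation}
By~\eqref{eq:basic}, $\delta N\le\delta(1-X_*\delta)\le1/(4X_*)$ if $\delta\le\sqrt{3r}$, and $\delta N\le\sqrt{r/3}$ otherwise. In both cases $\delta N\le\frac38\sqrt{3r}$. So the first term in~\eqref{eq:S} is at most $1.19$.

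For the second term put $\ep=r/\delta^2$. By~\eqref{eq:discs}, the point $(\delta X,\delta Y)$ lies in the disc with centre $(1,\ep)$ and radius $\ep$. Hence $Y/X\le2\ep/(1-\ep^2)$ if $\ep<1$. If $\ep\ge1/3$, then also $Y/X\le1/(\delta X_*)=\frac32\sqrt{3\ep}$. Using the first bound for $\ep\le0.62$ and the second for $\ep\ge0.62$, we find that $Y/X\le3.3\,\ep$ in all cases. Moreover, $\ep\ge1/3$ when $\delta\le2.1$, because $r>b\ge2$. With~\eqref{eq:rb}, the left-hand side of~\eqref{eq:S} is therefore at most
\[
1.19+1.23\,(\delta+\tfrac12)\quad\text{if }1.5\le\delta\le2.1,\qquad 1.19+2.2\,(1+\delta^{-1})\quad\text{if }\delta\ge2.1 .
\]
The right-hand side $5-6/(\delta^3+2)$ is increasing and concave for $\delta\ge1$. It exceeds $3.88$ at $\delta=1.5$ and $4.46$ at $\delta=2.1$. The first bound equals $3.65$ and $4.388$ at these points, and the second bound is less than $4.44$. This proves~\eqref{eq:S}.\par\smallskip

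Let $e$ and $\cE$ be as in the proof of Lemma~\ref{lem:b}. By~\eqref{eq:edot}, inequality~\eqref{eq:S} says that $\dot e\ge2eY/(3X)$. Put
\[
W=P-\frac{Y^2}{3X}=\frac T{3\delta X},\qquad F=\cE+\frac{2eY^2}{3X}=\omega^{-2}\dot P^2+P^2-2eW .
\]
From~\eqref{eq:sonin}, $\dot X=Y$ and $\dot Y=P$ we obtain
\[
\dot F\le-2\Big(\dot e-\frac{2eY}{3X}\Big)W-\frac{2eY^3}{9X^2}.
\]
So $F$ decreases strictly while $W>0$, and $F<0$ implies $W>0$. By~\eqref{eq:asy}, $F\to0$ at $-\infty$, and $W\sim\frac83r^2\delta^{-5}$ is positive near $-\infty$. Hence $T>0$ for all $\delta\ge3/2$.\par\smallskip

For $0<\delta\le3/2$, we use~\eqref{eq:id} and Lemma~\ref{lem:b} to get
\[
T'=\delta YN+b(3X^2+Y^2)-3\delta^2XY\ge\delta YN+\big(2\sqrt3\,b-3\delta^2\big)XY\ge\delta YN .
\]
Since $T>0$ implies $N>0$, the function $T$ stays positive.
\end{proof}

We now compare a critical solution with its neighbours. Fix a critical rate $r$. For $\beta$ near $1$, let $X_\beta(I)$, $Y_\beta(I)$ and $\delta_\beta(I)$ describe the pullback solution of~\eqref{eq:beta} up to the first zero of its imaginary part. By Lemma~\ref{lem:series}, these functions are defined on any given interval $(0,I_1]$ if $\beta$ is close enough to $1$. We omit the index when $\beta=1$. The Melnikov-like function is
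\[
M(I)=\partial_\beta X_\beta(I)\big|_{\beta=1}.
\]
It is the first-order gap between the two solutions on the circle $|\zeta|^2=2I$.

\begin{prop}\label{prop:mel}
Let $r$ be a critical rate. Then $M>0$ on $(0,\infty)$, and $M_I>0$ for large $I$. The pullback solution is captured for all slightly smaller rates, and it escapes for all slightly larger rates.
\end{prop}

\begin{proof}
Differentiating~\eqref{eq:scalar} gives $M_{II}+qM=2$. Hence
\[
E=\tfrac12M_I^2+\tfrac12qM^2-2M\qquad\text{satisfies}\qquad E_I=\tfrac12q_IM^2 .
\]
In terms of derivatives taken at fixed $t$, the chain rule gives
\[
M=N\,\partial_\beta X-\delta Y\,\partial_\beta Y,\qquad M_I=\rho^2+\frac rY\,(X\partial_\beta X+Y\partial_\beta Y).
\]
By~\eqref{eq:series}, $M=O(s^{-6})$, $M_I=O(s^{-2})$ and $q=O(s^8)$ as $s=-t\to\infty$. Thus $E\to0$ as $I\to0$.

Let $I_0$ be the zero of $X$. The function $M$ does not vanish on any interval, so Proposition~\ref{prop:q} gives $E<0$ on $(0,I_0]$. Hence $M>0$ there, and $M_I(I_0)^2<4M(I_0)$. For $I\ge I_0$ we have $q\le0$. So, as long as $M>0$, we have $M_{II}\ge2$ and
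\[
M(I)\ge M(I_0)+M_I(I_0)(I-I_0)+(I-I_0)^2 .
\]
This quadratic has negative discriminant. Therefore $M>0$ everywhere, and $M_I\to\infty$.

Fix $I_1>I_0$ with $M_I(I_1)>0$, and put $u=X_\beta-X$. For $\beta\neq1$ close to $1$, we have $X_\beta(I_1)<0$, and both $u(I_1)$ and $u_I(I_1)$ have the sign of $\beta-1$. By~\eqref{eq:scalar},
\[
u_{II}=2(\beta-1)+r\big(Y^{-1}-Y_\beta^{-1}\big).
\]
While $X_\beta<0$, the last term has the sign of $u$. So, for $I\ge I_1$ and as long as $X_\beta<0$ and $Y_\beta>0$, the function $u$ keeps its sign and
\[
|u|\ge|\beta-1|(I-I_1)^2 .
\]
Since $|u|\le2\sqrt{2I}$, this can last only for a bounded range of $I$. That range is covered in finite time, because $\rho\to\infty$ along any solution with $Y>0$ on $\R$, as in the proof of Theorem~\ref{thm:tri}.

If $\beta<1$, then $X_\beta<X<0$. So $Y_\beta$ must reach zero, and (E) holds. If $\beta>1$, then $Y_\beta>Y>0$. So $X_\beta$ must return to zero while $Y_\beta>0$. This does not happen in cases (b) and (c) of Theorem~\ref{thm:tri}, where the real part decreases from $t_f$ on as long as the imaginary part is positive. Hence the solution is captured. Finally, $\beta>1$ corresponds to a smaller rate and $\beta<1$ to a larger one.
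\end{proof}

\begin{thm}\label{thm:main}
There is a unique $r_c\in(0,\infty)$ such that the solution of~\eqref{eq:main} which vanishes at $-\infty$ is captured for $r<r_c$, is critical for $r=r_c$, and escapes for $r>r_c$.

Equivalently, let $\mu_c=r_c^{-3/4}$ and let $\psi$ be the solution of~\eqref{eq:psi}.
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] If $\mu>\mu_c$, then $|\psi|^2=\tau+O(\tau^{1/4})$ as $\tau\to\infty$, and $\sup|\arg\psi|<\pi$.
\item[\rm(ii)] If $\mu=\mu_c$, then $|\psi|^2=\tau+O(\tau^{1/4})$ and $\arg\psi\to-\pi$ as $\tau\to\infty$.
\item[\rm(iii)] If $\mu<\mu_c$, then $\psi$ is bounded.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:tri}, the rates of capture and the rates of escape form two disjoint nonempty open subsets of $(0,\infty)$. Their complement is the set of critical rates, which is therefore nonempty and compact. By Proposition~\ref{prop:mel} its points are isolated, so it is finite.

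Suppose that $r_1<r_2$ are consecutive critical rates. The interval $(r_1,r_2)$ is covered by the two open sets. It contains rates of escape near $r_1$ and rates of capture near $r_2$, which contradicts its connectedness. So there is exactly one critical rate $r_c$. By connectedness again, all of $(0,r_c)$ is captured and all of $(r_c,\infty)$ escapes. The statements on $\psi$ follow from the substitution leading to~\eqref{eq:main}.
\end{proof}

\subsection*{Advantages and limitations}
Theorem~\ref{thm:main} covers all rates, with no adiabatic assumption. For the equation $i\psi'+(|\psi|^2-\alpha t)\psi=\ep$, with sweep rate $\alpha$ and drive amplitude $\ep$, scaling turns it into the law proposed in~\cite{FF,FGF}: capture occurs if and only if $\ep>\mu_c\,\alpha^{3/4}$. Moreover, for every $r\neq r_c$ one of the open conditions (C1), (C2) and (E) is met at a finite time. One verified instance of capture and one of escape therefore enclose $r_c$ and decide the outcome for all rates outside the enclosure.

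We have not proved the numerical value $\mu_c\approx0.411$. The theorem concerns the undamped amplitude equation and the solution which starts at rest in the infinite past. Damping, other initial states and the oscillator before averaging are not treated here.

\end{document}
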